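# A short proof of local well-posedness for the free-boundary Euler–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Gu and Wang on the local well-posedness of the free-boundary problem for a compressible, inviscid, heat-conducting fluid, with the same hypotheses, energy class and polynomial bound. We add a horizontal viscosity $\kappa$ to the equation for the flow map and delay the velocity by the same time $\kappa$. Each approximate solution is then obtained by solving finitely many linear problems, and the viscosity absorbs the error caused by the delay. One linear energy estimate gives both the uniform bound and uniqueness.

## 1. Introduction

Let $\Omega=\mathbb T^2\times(0,1)$, with boundary $\Sigma$ and outer normal $N=\pm e_3$. For a flow map $\eta$ put
$$J=\det\nabla\eta,\qquad A=(\nabla\eta)^{-T},\qquad D_i=A_{ij}\partial_j,\qquad n=AN .$$
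In Lagrangian coordinates the pressure $q$, velocity $v$ and temperature $\theta$ satisfy
$$
\begin{gathered}
\eta_t=v,\qquad q_t-\frac q\theta\theta_t+q\,D\cdot v=0,\qquad \frac q{R\theta}v_t+Dq=0,\\
\frac{c_vq}{R\theta}\theta_t+q\,D\cdot v=\mu\,D\cdot D\theta\quad\text{in }\Omega,\qquad q=\bar q,\quad D\theta\cdot n=0\quad\text{on }\Sigma,
\end{gathered}\tag{1}
$$
where $R,c_v,\mu,\bar q$ are positive constants. Write $\|\cdot\|_k$ and $|\cdot|_s$ for the norms of $H^k(\Omega)$ and $H^s(\Sigma)$. Let $\bar\nabla=(\partial_1,\partial_2)$, $\bar\Delta=\partial_1^2+\partial_2^2$, and
$$
\mathcal E=\sum_{j=0}^4\|\partial_t^j(q,v)\|_{4-j}^2+\|\eta\|_4^2+|\bar\nabla^4\eta\cdot n|_0^2+\|\theta\|_4^2+\sum_{j=1}^3\|\partial_t^j\theta\|_{5-j}^2+\|\partial_t^4\theta\|_0^2 .
$$
Time derivatives at $t=0$ are computed from the data by means of the equations.

**Theorem 1** ([7, Theorem 2.2]). *Suppose that the data $(\eta_0,q_0,v_0,\theta_0)$ satisfy $\mathcal E(0)<\infty$, that*
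$$J_0,q_0,\theta_0\ge c_0>0\ \text{ in }\Omega,\qquad -\partial_Nq_0\ge c_0\ \text{ on }\Sigma,$$
*and that $\partial_t^j(q-\bar q)(0)=\partial_t^j(D\theta\cdot n)(0)=0$ on $\Sigma$ for $0\le j\le3$. Then for some $T_0>0$, problem (1) has a unique solution on $[0,T_0]$ with these data such that*
$$\sup_{[0,T_0]}\mathcal E+\int_0^{T_0}\|\partial_t^4\theta\|_1^2\,dt\le P(\mathcal E(0)).\tag{2}$$
*The polynomial $P$ depends only on $c_0$ and the physical constants.*

### Previous work

Without heat conduction, existence has been proved by Nash–Moser iteration [9, 15], by tangential smoothing [3, 6, 11] following [4], and through an evolution equation for the surface [17]. Recently Luo and Zhang [13] proved Hadamard well-posedness for barotropic liquids, using a regularized Euler scheme of the kind developed in [8]. These results do not cover the thermal coupling in (1). A priori estimates for a highly subsonic heat-conducting model are in [12].

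To my knowledge, the only previous proof of Theorem 1 is that of Gu and Wang [7]. It smooths the flow map and adds a nonlocal correction to its equation. It solves the resulting problem by iteration. Each step of that iteration requires a pseudo-parabolic regularization, solved by a second fixed-point argument. There are three limits and two separate sets of uniform estimates. The details of uniqueness are omitted.

### What is new

The contribution here is the proof. Up to small smooth terms, we replace $\eta_t=v$ by
$$\eta_t-\kappa\bar\Delta\eta=v(t-\kappa),$$
and we also delay $q$ and $\theta$ where they occur as coefficients. This has three consequences.

1. The approximate problem is linear on each time interval of length $\kappa$, and its solutions are $C^\infty$. No nonlinear fixed-point argument is needed, and there is one passage to the limit in the nonlinear equations.
2. The approximation adds one boundary integral to the energy identity. By the trace inequality the delay error in it is $O(\kappa^{1/2})$, which the viscosity absorbs. No smoothed flow map or nonlocal correction is needed.
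3. A single first-order estimate, Proposition 3, applies both to third derivatives of an approximate solution and to the difference of two solutions.

In addition, a Piola transform lets us solve the coupled linear problem directly by Galerkin's method, so the pseudo-parabolic regularization is not needed.

Several ingredients are borrowed. Time delay is a classical device of Tonelli, used for the Navier–Stokes equations in [2]. A parabolic regularization of a linearized kinematic condition appears in [16], and balancing regularization against a time step is central to [8, 13]. The good unknowns are Alinhac's [1]. The correction of the data follows Rauch and Massey [14]. From [7] we take the energy space, the joint estimate of acoustic and thermal time derivatives, and the idea of a heat source of the form $(1-\Delta)\chi$.

No result of [7] is used. The low Mach number limit in [7] is a separate theorem that takes Theorem 1 as input, and we do not reprove it.

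## 2. Preliminaries

**Variables.** Put $p=\log(q/\bar q)$, $\tau=\log\theta$, $u=(p,v,\tau)$, $\nu=1+c_v/R>1$, and
$$b=e^{-\tau}/R,\qquad m=\bar qJe^{p},\qquad K=\mu e^{\tau}JA^TA.\tag{3}$$
By the Piola identity $\partial_j(JA_{ij})=0$, problem (1) is equivalent to $\eta_t=v$ together with the case $f_1=f_2=\chi=0$ of
$$
\begin{gathered}
p_t-\tau_t+D\cdot v=f_1,\qquad bv_t+Dp=f_2,\\
m(\nu\tau_t-p_t)-\operatorname{div}(K\nabla\tau-\nabla\chi)=\chi,\\
p=0,\qquad (K\nabla\tau-\nabla\chi)\cdot N=0\quad\text{on }\Sigma .
\end{gathered}\tag{4}
$$
For any $\eta$ with $J>0$ and any first derivative $\partial$, we have $D\times Df=0$ and
$$\partial A_{ij}=-D_i(\partial\eta_k)A_{kj},\qquad \int_\Omega J(f\,D\cdot w+w\cdot Df)=\int_\Sigma Jf\,w\cdot n.\tag{5}$$

**Norms.** Multi-indices refer to $(t,x_1,x_2,x_3)$. A derivative is *tangential* if it contains no $\partial_3$, and *horizontal* if it contains only $\partial_1,\partial_2$. At a fixed time let
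$$[\![f]\!]_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_0^2 .$$
A bound on $\sup_t[\![f]\!]_3$ gives a Lipschitz bound in $(t,x)$. The Leibniz rule and the embeddings $H^2\subset L^\infty$, $H^1\subset L^4$ give
$$[\![fg]\!]_k\le C[\![f]\!]_{\max(k,2)}[\![g]\!]_k,\qquad \|[\partial^\beta,f]g\|_0\le C[\![f]\!]_3[\![g]\!]_{|\beta|-1}\tag{6}$$
for $k\le 4$ and $1\le|\beta|\le3$. These bounds hold term by term, and also for purely spatial norms. With the chain rule they give polynomial bounds for compositions.

**Constants.** $C_0$ denotes any constant bounded by a polynomial in $\mathcal E(0)$, as in (2). $C_L$ may also depend, in any way, on a bootstrap bound $L$. Neither depends on the approximation parameters.

**Lifting of traces.** Fix a cutoff $\omega\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. We use two standard facts (see [10]). They apply to $\Omega$ with the face $\Sigma$, and to $(0,1)\times\Omega$ with the face $\{t=0\}$. Let $s$ be the distance to the face.

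* **(T1)** Given smooth $g_0,\dots,g_3$ on the face, there is a smooth $g$ with $\partial_s^jg=g_j$ there and $\|g\|_{H^4}\le C\sum\|g_j\|_{H^{7/2-j}}$. One may take $g=\sum\frac{s^j}{j!}\omega(s\langle\nabla\rangle)g_j$, after extending the $g_j$ to a torus if necessary.
* **(T2)** If $g$ is smooth and $O(s^4)$, then every derivative of $\omega(s/\varepsilon)g$ containing at most four $s$-derivatives is $O(\varepsilon^{1/2})$ in $L^2$.

The extra derivative of the temperature comes from an elliptic estimate.

**Lemma 2.** *Let $K$ be symmetric and positive definite, and suppose that the heat equation in (4) and its boundary condition hold. If $[\![\nabla\tau_t]\!]_3<\infty$, then*
$$\sum_{j=1}^3\|\partial_t^j\tau\|_{5-j}\le P_1\cdot\big(1+[\![K_t]\!]_3+[\![\chi]\!]_3+[\![\nabla\chi_t]\!]_3\big),$$
*where $P_1$ is a polynomial in $[\![(p,\tau)]\!]_4$, $[\![(m,K)]\!]_3$ and $\|K^{-1}\|_{L^\infty}$.*

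*Proof.* Let $k=4-j$ and $\psi=\partial_t^j\tau$. Then $\operatorname{div}(K\nabla\psi+F)=g$ in $\Omega$ and $(K\nabla\psi+F)\cdot N=0$ on $\Sigma$, where
$$F=[\partial_t^j,K]\nabla\tau-\nabla\partial_t^j\chi,\qquad g=\partial_t^j\big(m(\nu\tau_t-p_t)-\chi\big).$$
By (6), $\|[\partial_t^j,K]\nabla\tau\|_k\le C[\![K_t]\!]_3[\![\nabla\tau]\!]_3$. So $X=\|F\|_k+\|g\|_{k-1}+\|\psi\|_k$ obeys the asserted bound.

For horizontal $\alpha$ with $|\alpha|=k$, test the equation with $\partial^{2\alpha}\psi$, which is justified by truncating horizontal Fourier series. By (6) this gives $\|\nabla\partial^\alpha\psi\|_0\le P_1X$. Next, for spatial $\alpha$ with $|\alpha|=k-1$, apply $\partial^\alpha$ to the equation and solve for $K_{33}\partial_3^2\partial^\alpha\psi$. Induction on $\alpha_3$ gives $\|\psi\|_{k+1}\le P_1X$. ∎

## 3. The linear estimate

In this section $\eta,p,v,b,m,K$ are given on $[0,T]\times\bar\Omega$ and need not solve any equation. We assume that $K$ is symmetric, that $p=0$ on $\Sigma$, and that, with $a=-\partial_Np$ on $\Sigma$,
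$$
|\nabla(\eta,p,v)|\le C_0,\qquad C_0^{-1}\le J,b,m,K,a\le C_0,\qquad [\![(\eta,p,v)]\!]_4+[\![(b,m)]\!]_3\le C_L.\tag{H}
$$
In particular $A,J,Dp,Dv,b,m,a,n$ are Lipschitz with constant $C_L$.

Consider the following equations for $(\zeta,\pi,w,\sigma)$, which stands for a variation of $(\eta,p,v,\tau_t)$:
$$\pi_t-\sigma+D\cdot w-D_l\zeta_k\,D_kv_l=g_1,\qquad bw_t+D\pi-D\zeta_k\,D_kp=g_2,\tag{7}$$
$$m(\nu\sigma-\pi_t)_t-\operatorname{div}(K\nabla\sigma+g_4)=g_3,\qquad \pi|_\Sigma=0,\qquad (K\nabla\sigma+g_4)\cdot N|_\Sigma=0.\tag{8}$$
We assume that $[\![(\zeta,\pi,w)]\!]_4$ and $[\![\sigma]\!]_3$ are bounded. This serves only to justify the computations. Set
$$
\begin{aligned}
S^2&=\|(\pi_t,w_t,\bar\nabla\pi,\bar\nabla w,\sigma)\|_0^2,\\
\ell^2&=\|\zeta\|_1^2+\|(\pi,w,D\times w,g_1,g_2)\|_0^2,\\
Y&=\|(\zeta,\zeta_t)\|_1+[\![(\pi,w,g_1,g_2)]\!]_1+\|(\sigma,g_3,g_4)\|_0 .
\end{aligned}
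$$
On $\Sigma$ define $h=(h_1,h_2)$ and $d=(d_1,d_2)$ by
$$h_i=\partial_i\zeta\cdot n,\qquad d_i=\big(\partial_i(w-\zeta_t)-(\partial_i\zeta\cdot D)(v-\eta_t)\big)\cdot n .$$
The defect $d$ vanishes when $\eta_t=v$ and $\zeta_t=w$.

**Proposition 3.** (a) *If (7) holds, then $\frac d{dt}\ell^2\le C_LY^2$ and $[\![(\pi,w)]\!]_1\le C_0(S+\ell)$.*

(b) *If (8) also holds, there is a function $E(t)$, comparable to $S^2+\ell^2+|h|_0^2$ within a factor $C_0$, such that*
$$\frac{dE}{dt}+C_0^{-1}\|\nabla\sigma\|_0^2+\int_\Sigma Ja\,h\cdot d\le C_L\big(Y^2+|h|_0^2\big).$$

*Proof.* Write $O(Y)$ for a function whose $L^2(\Omega)$ norm is at most $C_LY$.

(a) Divide the second equation in (7) by $b$ and apply $D\times$. Since $D\times D=0$, no second derivative of $\pi$ or $\zeta$ remains, so $\partial_t(D\times w)=O(Y)$. The time derivatives of the other entries of $\ell$ are part of $Y$. This proves the first inequality.

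The equations (7) also give $\|\nabla\pi\|_0+\|D\cdot w\|_0\le C_0(S+\ell)$. With $\xi=Ae_3$ we have
$$|\xi|^2|\partial_3w|^2=|\xi\cdot\partial_3w|^2+|\xi\times\partial_3w|^2\le C_0\big(|D\cdot w|^2+|D\times w|^2+|\bar\nabla w|^2\big).$$
Since $|\xi|\ge C_0^{-1}$, the second inequality follows.

(b) *The time derivative.* Differentiating (7) in $t$ gives
$$\pi_{tt}-\sigma_t+D\cdot w_t=O(Y),\qquad bw_{tt}+D\pi_t=O(Y).$$
Test these with $J\pi_t$ and $Jw_t$, test (8) with $J\sigma/m$, and add. The terms containing $D$ cancel by (5), because $\pi_t=0$ on $\Sigma$. Moreover,
$$(\pi_{tt}-\sigma_t)\pi_t+(\nu\sigma_t-\pi_{tt})\sigma=\tfrac12\partial_t\big[(\pi_t-\sigma)^2+(\nu-1)\sigma^2\big],$$
$$\int_\Omega(K\nabla\sigma+g_4)\cdot\nabla(J\sigma/m)\ge C_0^{-1}\|\nabla\sigma\|_0^2-C_LY^2 .$$
Hence $E_0=\frac12\int_\Omega J\big[(\pi_t-\sigma)^2+(\nu-1)\sigma^2+b|w_t|^2\big]$ satisfies
$$E_0'+C_0^{-1}\|\nabla\sigma\|_0^2\le C_LY^2.$$

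*The horizontal derivatives.* Fix $i\in\{1,2\}$ and put
$$Z=\partial_i\zeta,\qquad Q=\partial_i\pi-Z\cdot Dp,\qquad V=\partial_iw-(Z\cdot D)v.$$
Apply $\partial_i$ to (7). The terms containing $\nabla Z$ are exactly those in $D\cdot V$ and $DQ$, so
$$Q_t+D\cdot V=\partial_i\sigma+O(Y),\qquad bV_t+DQ=O(Y).$$
On $\Sigma$ we have $Dp=-an$, and $Z\cdot n_t=-\big((Z\cdot D)\eta_t\big)\cdot n$ by (5). Therefore
$$Q=ah_i,\qquad V\cdot n=\partial_th_i+d_i\qquad\text{on }\Sigma.$$
Test the two equations with $JQ$ and $JV$, and use (5). For $E_i=\frac12\int_\Omega J(Q^2+b|V|^2)+\frac12\int_\Sigma Jah_i^2$ we obtain
$$E_i'+\int_\Sigma Ja\,h_id_i\le C_L\big(Y^2+Y\|\nabla\sigma\|_0+|h|_0^2\big).$$
Take $E=E_0+E_1+E_2+\ell^2$ and apply Young's inequality. ∎

## 4. The approximate solutions

### 4.1. Smoothing the data

Let $u_j=(p_j,v_j,\tau_j)$ be the value of $\partial_t^ju(0)$ determined by the data. By the chain rule and (6), $\|u_j\|_{4-j}\le C_0$ for $j\le4$, and $\tau_j\in H^{5-j}$ for $1\le j\le3$.

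**Lemma 4.** *For each $\delta\in(0,1)$ there are smooth $\hat\eta$ and $\hat u=(\hat p,\hat v,\hat\tau)$ on $\mathbb R\times\bar\Omega$, and smooth $f_1,f_2,\chi$ on $[0,1]\times\bar\Omega$, with the following properties.*

1. *$\hat\eta_t=\hat v$, $\hat p|_\Sigma=0$, and $(\hat\eta,\hat u)$ solves (3)–(4) for all sufficiently small $t\ge0$.*
2. *$\|\hat\eta(0)-\eta_0\|_4+\sum_{j\le4}\|\partial_t^j\hat u(0)-u_j\|_{4-j}\le\delta$, and $|\bar\nabla^4\hat\eta\cdot\hat n|_0\le C_0$ at $t=0$.*
3. *$f_1,f_2=O(t^4)$, and $\Phi=[\![(f_1,f_2,\chi)]\!]_4+[\![\nabla\chi_t]\!]_3$ satisfies $\int_0^1\Phi^2\,dt\le\delta$.*

*Proof.* We construct a sequence along which the quantities to be bounded by $\delta$ tend to zero.

*The flow map.* Let $\Lambda_\varepsilon$ be a horizontal mollifier, $\eta^\varepsilon=\Lambda_\varepsilon\eta_0$, and $n^\varepsilon$ the corresponding normal. On $\Sigma$,
$$\bar\nabla^4\eta^\varepsilon\cdot n^\varepsilon=\Lambda_\varepsilon(\bar\nabla^4\eta_0\cdot n_0)-[\Lambda_\varepsilon,n_0]\cdot\bar\nabla^4\eta_0+\bar\nabla^4\eta^\varepsilon\cdot(n^\varepsilon-n_0).$$
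Each term is at most $C_0$ in $L^2(\Sigma)$. For the second, use Friedrichs' inequality $|[\Lambda_\varepsilon,f]\bar\nabla g|_0\le C\|f\|_{\rm Lip}|g|_0$. For the third, use $|\bar\nabla^4\eta^\varepsilon|_0\le C\varepsilon^{-1}|\eta_0|_3$ and $|n^\varepsilon-n_0|\le C_0\varepsilon$.

The trace of $\eta^\varepsilon$ is smooth. By density and (T1), we can approximate $\eta^\varepsilon$ in $H^4$ by smooth maps with the same trace. This gives smooth $\hat\eta_0\to\eta_0$ satisfying the boundary bound in property 2.

*The pressure condition.* Choose smooth $(\hat p_0,\hat v_0,\hat\tau_0)\to u_0$ in $H^4$. Choose smooth $\hat\tau_j\to\tau_j$, in $H^{5-j}$ for $1\le j\le3$ and in $L^2$ for $j=4$. Define $\hat p_j,\hat v_j$ for $1\le j\le4$ by differentiating
$$\eta_t=v,\qquad p_t=\tau_t-D\cdot v,\qquad v_t=-b^{-1}Dp\tag{9}$$
formally at $t=0$. By (6), they converge to $p_j,v_j$ in $H^{4-j}$. The compatibility conditions therefore give $|\hat p_j|_{7/2-j}\to0$ for $j\le3$.

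Let $\xi=\hat A(0)e_3$ and $\lambda=|\xi|^2/\hat b(0)$. By induction, $(\hat p_j,\hat v_j)$ involves derivatives of $(\hat p_0,\hat v_0)$ of order at most $j$, and
$$(\hat p_j,\hat v_j)=-\big(\xi\cdot\partial_3\hat v_{j-1},\ \hat b(0)^{-1}\xi\,\partial_3\hat p_{j-1}\big)+\cdots .$$
Here the dots involve only derivatives of $(\hat p_0,\hat v_0)$ with fewer than $j$ factors $\partial_3$. Thus
$$\hat p_j=\lambda^{j/2}\partial_3^j\hat p_0+\cdots\quad(j\text{ even}),\qquad \hat p_j=-\lambda^{(j-1)/2}\xi\cdot\partial_3^j\hat v_0+\cdots\quad(j\text{ odd}).$$

For $j=0,\dots,4$ in turn, change the trace of $\partial_3^j\hat p_0$ or of $\xi\cdot\partial_3^j\hat v_0$ so that $\hat p_j|_\Sigma=0$. Keep the lower normal traces fixed, which preserves the conditions already achieved. The corrections can be taken smooth and tending to zero in $H^4$. For $j\le3$ this follows from (T1), since $\lambda^{-1}$ and $\xi/|\xi|^2$ are bounded in $H^3$. For $j=4$ it follows from (T2).

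Let $\hat u=\sum_{j\le4}t^j\hat u_j/j!$ and $\hat\eta=\hat\eta_0+\int_0^t\hat v$. Then $\hat p|_\Sigma=0$. By (9), the left sides of the first two equations in (4) are $O(t^4)$. Define $f_1,f_2$ by multiplying them by $\omega(t/\varepsilon)$. By (T2), these are as small as we wish.

*The heat equation.* For each small $t$, solve the Neumann problem
$$(1-\Delta)\chi^*=\hat m(\nu\hat\tau_t-\hat p_t)-\operatorname{div}(\hat K\nabla\hat\tau),\qquad \partial_N\chi^*=\hat K\nabla\hat\tau\cdot N .$$
The solution is smooth. Put $\chi_j=\partial_t^j\chi^*(0)$.

At $t=0$, (6) shows that $\partial_t^j\big(\hat m(\nu\hat\tau_t-\hat p_t)\big)$ converges in $H^{3-j}$ for $j\le3$, and that $\hat K\nabla\hat\tau$ converges in $H^3$. It also shows that
$$\partial_t^j(\hat K\nabla\hat\tau)=\partial_t^{j-1}(\hat K_t\nabla\hat\tau+\hat K\nabla\hat\tau_t)$$
converges in $H^{4-j}$ for $1\le j\le3$. The limits satisfy the time-differentiated heat equation and flux condition. Elliptic regularity for $1-\Delta$ gives $\chi_0\to0$ in $H^4$, and $\chi_j\to0$ in $H^{5-j}$ for $1\le j\le3$.

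By (T1) there are smooth $\psi\to0$ in $H^4((0,1)\times\Omega)$ with $\partial_t^j\psi(0)=\chi_{j+1}$ for $j\le2$. Put $\chi^\circ=\chi_0+\int_0^t\psi$, so that $\chi^*-\chi^\circ=O(t^4)$. Then
$$\chi=\chi^\circ+\omega(t/\varepsilon)(\chi^*-\chi^\circ)$$
equals $\chi^*$ near $t=0$, and by (T2) it has the required smallness. ∎

### 4.2. A linear problem with smooth coefficients

**Lemma 5.** *Let $\eta,b,m,K$ be smooth on $[0,T]\times\bar\Omega$, with $J,b,m>0$ and $K=K^T>0$. Let $F_1,\dots,F_4$ be smooth and vanish near $t=0$. Then the problem*
$$
\begin{gathered}
p_t-\tau_t+D\cdot v=F_1,\qquad bv_t+Dp=F_2,\qquad m(\nu\tau_t-p_t)-\operatorname{div}(K\nabla\tau)=F_3,\\
p|_\Sigma=0,\qquad K\nabla\tau\cdot N|_\Sigma=F_4
\end{gathered}
$$
*has a unique smooth solution vanishing near $t=0$.*

*Proof.* Put $z=JA^Tv$, so that $JD\cdot v=\operatorname{div}z$. Multiply the equations by $J$, $A^{-1}$ and $J/m$. For $U=(p,z,\tau)$ they become
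$$BU_t+B_1U+\big(\operatorname{div}z,\ \nabla p,\ -\tfrac Jm\operatorname{div}(K\nabla\tau)\big)=F.\tag{10}$$
The coefficients are smooth, and $B$ is symmetric and positive definite:
$$BU\cdot U=J(p-\tau)^2+J(\nu-1)\tau^2+bJ^{-1}|A^{-T}z|^2.$$
For test functions $U^*\in H_0^1\times H^1\times H^1$, the weak form is
$$(BU_t+B_1U,U^*)-(z,\nabla p^*)-(p,\operatorname{div}z^*)+\big(K\nabla\tau,\nabla(\tfrac Jm\tau^*)\big)=(F,U^*)+\int_\Sigma\tfrac JmF_4\tau^* .$$

Use Galerkin's method [5] with zero initial value. The trial functions are trigonometric polynomials in $x_1,x_2$ and polynomials in $x_3$, of bounded degree, with $p|_\Sigma=0$. These spaces are invariant under $\partial_1$ and $\partial_2$. For tangential $\alpha$ we may therefore apply $\partial^\alpha$ to the Galerkin equations and test with $\partial^\alpha U$. The second and third terms have constant coefficients, so they produce no commutators, and they cancel.

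Summing over tangential $\alpha$ with $|\alpha|\le k$, set
$$\mathsf e_k=\sum(B\partial^\alpha U,\partial^\alpha U),\qquad \mathsf d_k=\sum\|\nabla\partial^\alpha\tau\|_0^2,\qquad \mathsf d_{-1}=0.$$
The trace and Young inequalities give
$$\mathsf e_k'+c\,\mathsf d_k\le C(k)(1+\mathsf e_k+\mathsf d_{k-1}),$$
uniformly in the degree. Gronwall's inequality and induction on $k$ bound every $\sup\mathsf e_k+\int\mathsf d_k$.

Let $W^k$ be the space of functions all of whose tangential derivatives lie in $L^2(0,T;H^k)$. Passing to the limit, we obtain a weak solution, vanishing near $t=0$, with $U\in W^0$ and $\tau\in W^1$.

Suppose that $U\in W^k$ and $\tau\in W^{k+1}$. By (10), $\partial_3z_3$, $\partial_3p$ and $\partial_3(K\nabla\tau)_3$ lie in $W^k$. Hence $z_3,p\in W^{k+1}$ and $\tau\in W^{k+2}$. The two remaining rows of (10) form a linear ODE in $t$ for $(z_1,z_2)$, with smooth coefficients, zero data and source in $W^{k+1}$. So $U\in W^{k+1}$.

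By induction $U$ is smooth, and the weak form yields both boundary conditions. The energy estimate with $k=0$ and zero sources gives uniqueness. ∎

### 4.3. The scheme

Fix $\delta$ and the functions of Lemma 4. Choose $\kappa=\kappa(\delta)\in(0,\delta)$ so that
$$\kappa^{1/2}\|(\hat\eta,\hat u)\|_{C^6([-1,1]\times\bar\Omega)}\le\delta.\tag{11}$$
Set $u=\hat u$ for $t\le0$, and write
$$\tilde u(t)=\hat u(t)+(u-\hat u)(t-\kappa).$$
The approximate problem consists of (4) and
$$
\begin{gathered}
\eta_t-\kappa\bar\Delta(\eta-\hat\eta)=\tilde v,\qquad \eta(0)=\hat\eta(0),\\
b=e^{-\tilde\tau}/R,\qquad m=\bar qJe^{\tilde p},\qquad K=\mu e^{\tilde\tau}JA^TA,
\end{gathered}\tag{12}
$$
where $J,A,D$ are computed from $\eta$.

For $t\le\kappa$ we have $\tilde u=\hat u$ and $\eta=\hat\eta$. So, by Lemma 4, the equations for $u-\hat u$ have sources that vanish near $t=0$.

Suppose that $u$ is known and smooth up to a time $t_1\ge0$. Then $\tilde u$ is known up to $t_1+\kappa$. So is $\eta$, which solves a heat equation on $\mathbb T^2$ with parameter $x_3$. As long as $J>0$, Lemma 5 applied to $u-\hat u$ gives a smooth solution on $[0,t_1+\kappa]$. By uniqueness it extends the previous one.

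After finitely many steps we have a smooth solution on $[0,T_*)$, where either $T_*=1$ or $\min J\to0$ as $t\uparrow T_*$.

## 5. The uniform bound

For $T<T_*$ let
$$G(T)=\sup_{[0,T]}\big([\![u]\!]_4^2+|\bar\nabla^4\eta\cdot n|_0^2\big)+\int_0^T[\![\nabla\tau_t]\!]_3^2\,dt .$$
This is continuous in $T$, and $G(0)\le C_0$.

**Proposition 6.** *For every $L\ge1$ there is $\epsilon_L\in(0,1)$ such that $G(T)\le L$ and $\epsilon:=T+\delta\le\epsilon_L$ imply (H) on $[0,T]$ and $G(T)\le C_0$. The constants $C_0$ do not depend on $L$.*

*Proof.* We decrease $\epsilon_L$ finitely many times without comment.

**Step 1. The flow map.** By (11), $[\![u]\!]_4\le C_L$ on $[-\kappa,T]$, and $[\![\tilde u]\!]_4+[\![\kappa\bar\Delta\hat\eta]\!]_4\le C_L$ on $[0,T]$. Hence (12) gives
$$[\![\eta_t]\!]_4^2+\kappa^2[\![\bar\nabla^2\eta]\!]_4^2+\kappa\frac d{dt}[\![\bar\nabla\eta]\!]_4^2=[\![\eta_t-\kappa\bar\Delta\eta]\!]_4^2\le C_L .$$
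Put $\Theta=1+[\![\eta_t]\!]_4+\kappa[\![\bar\nabla^2\eta]\!]_4+\Phi$. Integrating, and using (11) at $t=0$, we obtain
$$\kappa\sup_{[0,T]}[\![\bar\nabla\eta]\!]_4^2+\int_0^T\Theta^2\,dt\le C_L\epsilon.\tag{13}$$
The fundamental theorem of calculus now gives
$$[\![\eta]\!]_4+[\![u]\!]_3+[\![\nabla\tau]\!]_3\le C_0+C_L\epsilon^{1/2}\le C_0.\tag{14}$$
The functions $\nabla\eta,\nabla u,u,\tilde u$ are Lipschitz with constant $C_L$. They therefore stay within $C_L\epsilon$ of their values for the original data. This proves (H). Also, by (6),
$$[\![b]\!]_4+[\![K]\!]_3\le C_L,\qquad [\![(m_t,K_t)]\!]_3\le C_L\Theta.\tag{15}$$

**Step 2. The differentiated equations.** Let $|\beta|=3$ and $(\zeta,\pi,w,\sigma)=\partial^\beta(\eta,p,v,\tau_t)$. By (5),
$$\partial^\beta D_lf=D_l\partial^\beta f-D_l\zeta_k\,D_kf+\mathcal R_l(f).$$
The remainder $\mathcal R_l(f)$ is a sum of terms
$$F(\nabla\eta)\,\partial^{\gamma_0}\nabla f\prod_{j\ge1}\partial^{\gamma_j}\nabla\eta,\qquad \sum_j|\gamma_j|=3,\quad |\gamma_j|\le2,$$
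with $F$ smooth. At most one factor has $|\gamma_j|=2$. Estimate that factor in $[\![\cdot]\!]_1$ and the others in $[\![\cdot]\!]_2$. Then (6) and (14) give $[\![\mathcal R(f)]\!]_1\le C_0[\![f]\!]_4$. Likewise $[\![\,[\partial^\beta,b]v_t]\!]_1\le C[\![b]\!]_4[\![v]\!]_4$.

Apply $\partial^\beta$ to the first two equations of (4). We obtain (7) with
$$g_1=\partial^\beta f_1-\mathcal R_l(v_l),\qquad g_2=\partial^\beta f_2-\mathcal R(p)-[\partial^\beta,b]v_t .$$
If $\beta$ is tangential, apply $\partial^\beta\partial_t$ to the heat equation and its boundary condition. With $r=\nu\tau_t-p_t$, we obtain (8) with
$$g_3=\partial^\beta\chi_t-\partial^\beta(m_tr)-[\partial^\beta,m]r_t,\qquad g_4=\partial^\beta(K_t\nabla\tau)+[\partial^\beta,K]\nabla\tau_t-\partial^\beta\nabla\chi_t .$$
For other $\beta$ put $g_3=g_4=0$.

In all cases, (6) and (15) give $Y\le C_L\Theta$. Also $\ell(0)\le C_0$, by Lemma 4 and the remainder bounds above. So Proposition 3(a) and (13) yield
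$$\ell\le C_0\quad\text{on }[0,T].\tag{16}$$
For tangential $\beta$ we also have $|h|_0\le C_L\Theta$ and $|h(0)|_0\le C_0$. Indeed, if $\beta$ is horizontal then $|h|_0^2$ is part of $G$. Otherwise the trace theorem gives $|h|_0\le C_0[\![\eta_t]\!]_4$.

**Step 3. The viscosity absorbs the delay.** We claim that, for tangential $\beta$,
$$\int_\Sigma Ja\,h\cdot d\ge-C_L\Theta^2.\tag{17}$$
By (12) and (11),
$$v-\eta_t=e-\kappa\bar\Delta\eta,\qquad e=v(t)-v(t-\kappa)+\hat e,\qquad \|\hat e\|_{C^4}\le C\kappa^{1/2}.$$
The difference $v(t)-v(t-\kappa)$ is at most $C_L\kappa$ in $[\![\cdot]\!]_3$ and at most $C_L$ in $[\![\cdot]\!]_4$. Using the trace inequality $|f|_0^2\le C\|f\|_0\|f\|_1$ and (14), we get
$$|\partial^\beta e|_0+\|v-\eta_t\|_2\le C_L\kappa^{1/2}.$$

Fix $i\in\{1,2\}$ and let $Z=\partial_i\partial^\beta\eta$. By (13) and the definition of $\Theta$,
$$\|Z\|_1\le C_L\kappa^{-1/2},\qquad \kappa|\bar\nabla Z|_0\le C\Theta .$$
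The defect is
$$d_i=(\partial_i\partial^\beta e-\kappa\bar\Delta Z)\cdot n-\big((Z\cdot D)(v-\eta_t)\big)\cdot n.$$
Traces of $H^1(\Omega)$ functions lie in $L^4(\Sigma)$. So the last term has $L^2(\Sigma)$ norm at most $C_0\|Z\|_1\|v-\eta_t\|_2\le C_L$.

In the first term, integrate by parts once along $\Sigma$ and use $n\cdot\bar\nabla Z=\bar\nabla h_i-Z\cdot\bar\nabla n$. This gives
$$
\begin{aligned}
\int_\Sigma Ja\,h_id_i&\ge\kappa\int_\Sigma Ja|\bar\nabla h_i|^2-C_L|\bar\nabla h_i|_0\big(|\partial^\beta e|_0+\kappa|Z|_0\big)\\
&\qquad-C_L|h_i|_0\big(1+|\partial^\beta e|_0+\kappa|\bar\nabla Z|_0\big)\\
&\ge C_0^{-1}\kappa|\bar\nabla h_i|_0^2-C_L\kappa^{1/2}|\bar\nabla h_i|_0-C_L\Theta^2 .
\end{aligned}
$$
Young's inequality proves (17).

**Step 4. Conclusion.** For tangential $\beta$ we have $E(0)\le C_0$. Integrate Proposition 3(b), using (17) and (13), and then add (14). We obtain
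$$\sup_{[0,T]}\Big(\sum_{|\alpha|=4,\ \alpha_3=0}\|\partial^\alpha(p,v)\|_0^2+[\![\tau]\!]_4^2+|\bar\nabla^4\eta\cdot n|_0^2\Big)+\int_0^T\|\nabla\partial_t^4\tau\|_0^2\,dt\le C_0 .$$
For arbitrary $\beta$ with $|\beta|=3$, Proposition 3(a) and (16) now give
$$\|\partial_3\partial^\beta(p,v)\|_0\le C_0\big(1+\|(\partial_t,\bar\nabla)\partial^\beta(p,v)\|_0\big).$$
Induction on $\beta_3=0,1,2,3$ yields $[\![u]\!]_4\le C_0$. Finally, Lemma 2, (15) and (13) give
$$\int_0^T\sum_{j=1}^3\|\partial_t^j\tau\|_{5-j}^2\,dt\le C_L\epsilon\le1 .$$
Thus $G(T)\le C_0$. ∎

## 6. Proof of Theorem 1

**Existence.** Let $M$ be the bound for $G$ in Proposition 6, enlarged so that $M\ge1$ and $G(0)\le M$ for all $\delta$. Take $L=2M$, $T_0=\epsilon_L/2$ and $\delta\le\epsilon_L/2$. By continuity, $G\le M$ and $J\ge C_0^{-1}$ up to time $\min(T_0,T_*)$. Hence $T_*>T_0$, and $G(T_0)\le M$.

Let $\delta\to0$. By this bound and (14), $(\eta,u)$ is bounded in $W^{2,\infty}((0,T_0)\times\Omega)$. A subsequence therefore converges in $C^1([0,T_0]\times\bar\Omega)$. The terms $\tilde u-u$ and $\kappa\bar\Delta(\eta-\hat\eta)$ tend to zero uniformly, and $f_1,f_2,\chi\to0$ in $L^2(0,T_0;H^4)$.

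We may thus pass to the limit in (12) and (4), taking the heat equation and its flux condition in weak form. The limit solves (1) and has the prescribed data.

By weak lower semicontinuity, the limit satisfies $G(T_0)+\sup[\![\eta]\!]_4^2\le C_0$. For the boundary term, note that at each time $\bar\nabla^4\eta$ converges weakly in $H^{-1/2}(\Sigma)$ and $n$ converges in $C^1(\Sigma)$. Their product therefore converges in distributions.

In the limit $\eta_t=v$, and $p,\tau$ stay within $1$ of their initial values. Hence $[\![(m,K,K_t)]\!]_3\le C_0$. Lemma 2 with $\chi=0$ gives
$$\sum_{j=1}^3\|\partial_t^j\tau\|_{5-j}\le C_0\quad\text{for almost every }t.$$
Returning to $q=\bar qe^p$ and $\theta=e^\tau$ by the chain rule and (6), we obtain (2). The equations also give $\partial_t^5u\in L^2(0,T_0;H^{-1})$. So the functions appearing in $\mathcal E$ are weakly continuous in time, and the bound holds at every $t$.

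**Uniqueness.** Let $(\eta,u)$ be the solution just constructed, which satisfies (H). Let $(\eta^*,u^*)$ be any solution with the same data, with $J^*>0$ and $[\![(\eta^*,u^*)]\!]_4$ bounded. Constants may now depend on both solutions. Put
$$\zeta=\eta-\eta^*,\qquad (\pi,w,\vartheta)=u-u^*,\qquad \sigma=\vartheta_t,\qquad y=\|\zeta\|_1+[\![u-u^*]\!]_1 .$$
The chain rule gives the exact identity
$$D_lf-D_l^*f^*=D_l(f-f^*)-D_l\zeta_k\,D_kf+\mathcal R_l(f),\qquad \mathcal R_l(f)=D_l\zeta_k\,(D_kf-D_k^*f^*).$$
For $f=p$ or $v$, both factors of $\mathcal R_l(f)$ are Lipschitz in $(t,x)$ and have $L^2$ norm at most $Cy$. Hence $[\![\mathcal R(f)]\!]_1\le Cy$.

Subtract the two systems and differentiate the heat equation once in time. We obtain (7) and (8) with
$$
\begin{aligned}
g_1&=-\mathcal R_l(v_l),\\
g_2&=-\mathcal R(p)-(b-b^*)v^*_t,\\
g_3&=-m_t(\nu\sigma-\pi_t)-\partial_t\big((m-m^*)(\nu\tau_t^*-p_t^*)\big),\\
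g_4&=K_t\nabla\vartheta+\partial_t\big((K-K^*)\nabla\tau^*\big).
\end{aligned}
$$
Both solutions lie in $W^{2,\infty}$ and $\zeta_t=w$, so $Y\le Cy$. Moreover $d=0$.

Proposition 3(a) gives $y^2\le C(E+\|\vartheta\|_1^2)$. Also $\frac d{dt}\|\vartheta\|_1^2\le2\|\vartheta\|_1\|\sigma\|_1$. Adding this to Proposition 3(b) and absorbing $\|\nabla\sigma\|_0$, we find
$$\frac d{dt}\big(E+\|\vartheta\|_1^2\big)\le C\big(E+\|\vartheta\|_1^2\big).$$
The equations determine $u_t(0)$ from the data, so this quantity vanishes at $t=0$. By Gronwall's inequality the two solutions coincide. ∎

## References

1. S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989).
2. L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 35 (1982).
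3. D. Coutand, J. Hole, S. Shkoller, Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit, arXiv:1208.2726.
4. D. Coutand, S. Shkoller, Well-posedness of the free-surface incompressible Euler equations with or without surface tension, arXiv:math/0511236.
5. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
6. D. Ginsberg, H. Lindblad, C. Luo, Local well-posedness for the motion of a compressible, self-gravitating liquid with free surface boundary, arXiv:1902.08600.
7. X. Gu, Y. Wang, Well-posedness and low Mach number limit of the free boundary problem for the Euler–Fourier system, arXiv:2308.15332.
8. M. Ifrim, B. Pineau, D. Tataru, M. Taylor, Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations, arXiv:2309.05625.
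9. H. Lindblad, Well posedness for the motion of a compressible liquid with free surface boundary, arXiv:math/0504339.
10. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
11. C. Luo, J. Zhang, Local well-posedness for the motion of a compressible gravity water wave with vorticity, arXiv:2109.02822.
12. T. Luo, H. Zeng, On the free surface motion of highly subsonic heat-conducting inviscid flows, arXiv:1709.06925.
13. T. Luo, R. Zhang, Hadamard local well-posedness for compressible liquids with a free surface, arXiv:2609.40163.
14. J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, *Trans. Amer. Math. Soc.* 189 (1974).
15. Y. Trakhinin, Local existence for the free boundary problem for the non-relativistic and relativistic compressible Euler equations with a vacuum boundary condition, arXiv:0810.2612.
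16. Y. Trakhinin, T. Wang, Well-posedness for the free-boundary ideal compressible magnetohydrodynamic equations with surface tension, arXiv:2104.03659.
17. W. Wang, Z. Zhang, W. Zhao, Well-posedness of the free boundary problem for the compressible Euler equations and the incompressible limit, *Commun. Math. Anal. Appl.* 1 (2022), 410–456.
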